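\documentclass[11pt]{amsart}
\usepackage{amsthm, amssymb, enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\def\ep{\varepsilon}
\def\wt{\widetilde}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\ddb{i\partial\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Max}{Max}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Failure of the $C^{1,\bar 1}$ estimate in the quantization of degenerate K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\l ocki and Darvas asked whether an upper bound for the Levi form of a plurisubharmonic weight gives a uniform upper bound for the associated Bergman metrics. We show that this is true in dimension one and false in every higher dimension, even for smooth weights. The $C^{1,\alpha}$-convergence that such a bound would imply fails as well. Every polarized manifold of dimension at least two carries a semipositive $C^{1,1}$ metric whose Bergman metrics blow up at a polynomial rate along a subsequence, and whose Bergman potentials are unbounded in $C^{1,10/11}$. On surfaces we prove that convergence in $C^{1,\alpha}$ always holds for $\alpha<1/5$, so that the critical H\"older exponent lies strictly between $0$ and $1$. The same statements hold for Demailly's approximation on pseudoconvex domains.
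\end{abstract}
\maketitle

\section{Main results}

\subsection{Quantization of degenerate K\"ahler potentials.}

Let $X$ be a compact complex manifold of dimension $n$, and $(L,h)\to X$ a Hermitian line bundle whose curvature $\omega=-\ddb\log h$ is a K\"ahler form. We write $\omega_\varphi=\omega+\ddb\varphi$, and denote by $\mathcal H_\omega$ the set of smooth $\varphi$ with $\omega_\varphi>0$. This paper is about the larger space
\[
\mathcal H^{1,\bar1}_\omega:=\{\varphi\in C^0(X)\ :\ 0\leq\omega_\varphi\leq A\omega\ \text{ as currents, for some }A>0\}.
\]
Its degenerate elements cannot be avoided in K\"ahler geometry: they arise as envelopes of smooth functions \cite{Ber} and along weak geodesics joining points of $\mathcal H_\omega$ \cite{Chen}.

Given $\varphi$ and a section $s$ of $L^k$, we put
\[
|s|^2:=h^k(s,s)e^{-k\varphi},\qquad \|s\|^2:=\int_X|s|^2\omega^n.
\]
The \emph{Bergman density} and the \emph{Bergman potential} of $\varphi$ at level $k$ are
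\begin{equation}\label{eq: def}
\rho_k:=\sup\{|s|^2\ :\ s\in H^0(X,L^k),\ \|s\|\leq1\},\qquad P^k_\varphi:=\varphi+\frac1k\log\rho_k .
\end{equation}
For large $k$ we have $P^k_\varphi\in\mathcal H_\omega$, and $\omega_{P^k_\varphi}$ is the \emph{Bergman metric}.

If $\varphi\in\mathcal H_\omega$, then $P^k_\varphi\to\varphi$ smoothly, by the work of Tian, Catlin and Zelditch \cite{Tian,Cat,Zel}. B\l ocki and Darvas recently found out what survives without smoothness \cite[Theorem 1.1]{BD}: if $0<a\omega\leq\omega_\varphi\leq A\omega$ and $k\geq C/a$, then
\begin{equation}\label{eq: BD}
\frac{a^{n+1}}{C(1+A^n)}\,\omega\leq\omega_{P^k_\varphi}\leq\frac{C(1+A^{n+1})}{a^n}\,\omega ,
\end{equation}
and consequently $P^k_\varphi\to\varphi$ in $C^{1,\alpha}$ for all $\alpha<1$. Each side of \eqref{eq: BD} involves both $a$ and $A$, and in \cite[Section 1.2]{BD} they ask whether the two bounds can be decoupled. They single out the upper bound, since they expect it to be needed for the $C^{1,\alpha}$ quantization of weak geodesics (cf. \cite{PS,SZ}), where no positive $a$ is available.

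The lower bound does decouple. Indeed, J.~Liu showed that local Bergman approximations preserve upper bounds on the trace of the inverse of the Levi form \cite[Section 3]{Liu}. The results on semipositive metrics that we know of are consistent with a decoupled upper bound, but they need extra assumptions. Marinescu--Savale \cite{MS} proved uniform convergence of the Bergman metrics on Riemann surfaces when $\omega_\varphi$ is smooth and vanishes to finite order. For recent work on Bergman kernels near degenerate points see \cite{Chi}.

Our first main result is that the upper bound does not decouple, and that the convergence statement of \cite{BD} is itself false for $a=0$.

\begin{thm}\label{thm: main}
Let $n\geq2$. There exist $\varphi\in C^{1,1}(X)$ with $\omega_\varphi\geq0$, smooth away from one point, and a sequence $k_j\to\infty$ such that
\[
k_j^{-1/21}\,\sup_X\tr_\omega\omega_{P^{k_j}_\varphi}\to\infty
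\qquad\text{and}\qquad
\|P^{k_j}_\varphi\|_{C^{1,10/11}(X)}\to\infty .
\]
\end{thm}

One might attribute this to the low regularity of $\varphi$. However, the upper bound fails for smooth semipositive metrics too. In particular, Tian's $C^2$-convergence theorem does not extend to the boundary of $\mathcal H_\omega$ in $C^\infty(X)$.

\begin{thm}\label{thm: smooth}
Let $n\geq2$. There exists $\varphi\in C^\infty(X)$ with $\omega_\varphi\geq0$ such that
\[
\limsup_{k\to\infty}\,\sup_X\tr_\omega\omega_{P^k_\varphi}=\infty .
\]
\end{thm}

In the positive direction we prove the following. Part (i) is elementary, and may well be known to experts. Part (ii) is the substantial one.

\begin{thm}\label{thm: pos}
Suppose that $\varphi\in\mathcal H^{1,\bar1}_\omega$ and $\omega_\varphi\leq A\omega$. There is $C=C(X,\omega,A)$ such that the following hold for $k\geq C$.
\begin{enumerate}[(i)]
\item If $n=1$, then $\omega_{P^k_\varphi}\leq C\omega$, and $P^k_\varphi\to\varphi$ in $C^{1,\alpha}$ for every $\alpha<1$.
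\item If $n=2$, then $\omega_{P^k_\varphi}\leq Ck^{2/3}(\log k)^2\,\omega$, and $P^k_\varphi\to\varphi$ in $C^{1,\alpha}$ for every $\alpha<1/5$.
\end{enumerate}
\end{thm}

Together, these theorems answer the question of \cite{BD} on every polarized manifold.

\begin{cor}
The following are equivalent:
\begin{enumerate}[(i)]
\item $n=1$;
\item for every $\varphi\in\mathcal H^{1,\bar1}_\omega$ the Bergman metrics $\omega_{P^k_\varphi}$ stay bounded as $k\to\infty$;
\item the same holds for every smooth $\varphi$ with $\omega_\varphi\geq0$;
\item $P^k_\varphi\to\varphi$ in $C^{1,\alpha}$ for every $\varphi\in\mathcal H^{1,\bar1}_\omega$ and every $\alpha<1$.
\end{enumerate}
If $n=2$, then the supremum of those $\alpha$ for which $C^{1,\alpha}$-convergence holds on all of $\mathcal H^{1,\bar1}_\omega$ belongs to $[1/5,10/11]$. \qed
\end{cor}

\subsection{Demailly's approximation.}

In \cite{BD} the question is phrased for a plurisubharmonic (psh) function $u$ on a bounded pseudoconvex domain $\Omega\subset\C^n$, and for its Demailly approximation \cite{Dem92}
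\[
u_k:=\frac1k\log\sup\Big\{|f|^2\ :\ f\in\mathcal O(\Omega),\ \int_\Omega|f|^2e^{-ku}d\lambda\leq1\Big\}.
\]
The answer in this setting is the same.

\begin{thm}\label{thm: local}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain and $B\Subset\Omega$ a ball.
\begin{enumerate}[(i)]
\item If $n\geq2$, there is a psh function $u\in C^{1,1}$, equal to $|Z|^2$ outside $B$, such that the sequences $k^{-1/21}\sup_B\Delta u_k$ and $\|u_k\|_{C^{1,10/11}(B)}$ are unbounded.
\item If $n\geq2$, there is a psh function $u\in C^\infty$, equal to $|Z|^2$ outside $B$, such that $\sup_B\Delta u_k$ is unbounded.
\item If $n\leq2$ and $u$ is psh with locally bounded Laplacian, then $u_k$ satisfies the conclusions of Theorem \ref{thm: pos} on compact subsets of $\Omega$.
\end{enumerate}
\end{thm}

\subsection{About the proofs.}

Theorem \ref{thm: main} comes from a classical fact: a line bundle of degree one on an elliptic curve has a base point, which moves when the bundle is deformed. This is the basic example behind one of the exceptional cases in Reider's theorem \cite{Rei}. The total space of such a deformation carries a semipositive weight with bounded curvature whose Bergman kernel vanishes along a curve.

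No compact curve of degree one is available for $L^k$ when $k$ is large, so we have to imitate one inside a coordinate ball. We show that the base point survives the removal of four small disks, up to a power of their radius. We then realize the punctured curve in the smoothing $w^2=z^3-\delta^4z$ of a cusp. Its vertical tangents are hidden in the removed disks, and this allows us to confine holomorphic sections to the curve by a weight with bounded Hessian.

Theorem \ref{thm: smooth} uses a different model, based on the discreteness of Laurent exponents on a long annulus. Theorem \ref{thm: pos}(ii) follows from Skoda's division theorem \cite{Sko}, applied with a weight adapted to the section being divided.

We do not claim that any of the exponents above is optimal, and we do not know whether $C^1$-convergence holds on $\mathcal H^{1,\bar1}_\omega$ when $n\geq3$. Our examples show that the estimate proposed in \cite{BD} cannot be derived from the $C^{1,1}$ regularity of weak geodesics alone. They do not decide what happens along geodesics with endpoints in $\mathcal H_\omega$.

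\section{Preliminaries}

Points of $\C^n$ are denoted by $Z$, and $B_r=\{|Z|<r\}$. For $n\geq2$ we write $Z=(z,w,z')$ with $z'\in\C^{n-2}$; the variable $z'$ is to be omitted if $n=2$. Positive constants $c,C$ may change from line to line, and $a\asymp b$ means $ca\leq b\leq Ca$.

\subsection{H\"ormander's estimate without strict positivity.}

We cover $X$ by finitely many charts so that, after a translation, each point is the center of a coordinate ball $B_2$.

\begin{lem}\label{lem: Horm}
There is $k_0=k_0(X,\omega)$ such that the following hold for all $k\geq k_0$ and all bounded $\omega$-psh $\varphi$, with $C$ depending only on $X$, $\omega$ and $\sup|\varphi|$.
\begin{enumerate}[(i)]
\item For every smooth section $s_0$ of $L^k$ there is $s\in H^0(X,L^k)$ with $\|s-s_0\|\leq C\|\bar\partial s_0\|$.
\item For every holomorphic section $s_0$ of $L^k$ over the coordinate ball $B_1$ centered at $p$ there is $s\in H^0(X,L^k)$ with $s(p)=s_0(p)$ and $\|s\|^2\leq C\int_{B_1}|s_0|^2\omega^n$.
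\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(B_1)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ near $0$. Put $\psi=0$ in case (i) and $\psi=n\chi\log|Z|^2$ in case (ii). For $k_0$ large, the metric induced on $L^k\otimes K_X^*$ by $h^ke^{-(k-k_0)\varphi-\psi}$ and $\omega^n$ has curvature at least $k_0\omega+\operatorname{Ric}\omega+\ddb\psi\geq\omega$. The factor $e^{k_0\varphi}$ changes norms only by a constant. We apply the $L^2$ estimate of H\"ormander--Demailly \cite[Th\'eor\`eme 5.1]{Dem82} to $\bar\partial s_0$ in case (i) and to $\bar\partial(\chi s_0)$ in case (ii). In the second case the singularity of $\psi$ forces the solution to vanish at $p$.
\end{proof}

\subsection{Inserting local weights.}

In normal coordinates at a point, $\omega$ has a potential of the form $|Z|^2+O(|Z|^3)$. Cutting off the cubic term in a small ball, we obtain $\varphi_0\in\mathcal H_\omega$ with $\omega_{\varphi_0}=\ddb|Z|^2$ on a coordinate ball $B$ of radius less than $1$. We fix $\varphi_0$ and $B$.

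\begin{lem}\label{lem: insert}
There is $\ep_0=\ep_0(n)>0$ with the following property. Let $B(p_j,3r_j)\Subset B$ be finitely or countably many disjoint balls. Let $v_j$ be smooth psh functions on $B_3$ with $\|v_j\|_{C^1}\leq\ep_0$ and $\sup_j\|v_j\|_{C^2}<\infty$. Then there is $\varphi\in C^{1,1}(X)$ with $\omega_\varphi\geq0$ such that, in the coordinates $(Z-p_j)/r_j$,
\[
\omega_\varphi=r_j^2\,\ddb v_j\quad\text{on }B_1 .
\]
Moreover $\varphi$ is smooth away from the accumulation points of the balls, and $\sup|\varphi|$ is bounded independently of the $p_j,r_j,v_j$.
\end{lem}

\begin{proof}
Let $\Psi$ be a smooth convex increasing function of $|Z|^2$ which is constant on $B_1$ and equals $|Z|^2$ outside $B_2$. Let $\chi\in C_c^\infty(B_3)$ be nonnegative and equal to $1$ on $B_2$. Then $\Psi+\chi v_j$ is psh on $B_2$, and outside $B_2$ its Levi form is at least $(1-C\ep_0)\,\ddb|Z|^2\geq0$. The functions $g_j=\Psi-|Z|^2+\chi v_j$ belong to $C^\infty_c(B_3)$ and are bounded in $C^2$. We take
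\[
\varphi=\varphi_0+\sum_jr_j^2\,g_j\big((Z-p_j)/r_j\big).\qedhere
\]
\end{proof}

In the situation of the lemma, $L^k$ has a holomorphic frame over $B_1$ in which a section $s$ is given by a function $\wt s$ with
\begin{equation}\label{eq: frame}
|s|^2=|\wt s\,|^2e^{-kr_j^2v_j},\qquad\text{while}\qquad\omega^n\asymp r_j^{2n}d\lambda .
\end{equation}

\subsection{Detecting a large Bergman metric.}

\begin{lem}\label{lem: detect}
Let $\varphi\in C^{1,1}(X)$ with $\omega_\varphi\geq0$, and consider a disk of radius $\ell$ in a complex line of the coordinate ball $B$. Suppose that the mean of $\log\rho_k$ over its boundary exceeds the value at its center by at least $H>0$. Then for $0<\alpha<1$,
\[
\sup_X\tr_\omega\omega_{P^k_\varphi}\geq\frac{cH}{k\ell^2},\qquad
\|P^k_\varphi-\varphi\|_{C^{1,\alpha}}\geq\frac{cH}{k\ell^{1+\alpha}} .
\]
\end{lem}

\begin{proof}
For $P^k_\varphi-\varphi=k^{-1}\log\rho_k$ the corresponding excess is at least $H/k$. The first estimate follows from Jensen's formula, since $\ddb(P^k_\varphi-\varphi)\leq\omega_{P^k_\varphi}$. The second follows from Taylor's formula, since linear terms have mean zero.
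\end{proof}

\section{A moving base point}

\subsection{The model on an elliptic curve.}

Let $\Gamma=\mathbb Z+i\mathbb Z$ and $E=\C/\Gamma$, with coordinate $t$. Denote by $d(t)$ the distance from $t$ to the set of the four $2$-torsion points, and put $E^*=\{d>0\}$. The Weierstrass functions of $\Gamma$ satisfy \cite[Chapter XX]{WW}
\[
\zeta(t+\gamma)=\zeta(t)+\pi\bar\gamma,\qquad
\sigma(t+\gamma)=\pm\sigma(t)e^{\pi\bar\gamma(t+\gamma/2)},\qquad\gamma\in\Gamma .
\]
Hence $\zeta(t)-\pi\bar t$ and $\vartheta(t):=|\sigma(t)|^2e^{-\pi|t|^2}$ are periodic, and $\vartheta(2t)\asymp d(t)^2$. Also
\[
G(\eta,t):=\frac{\sigma(t-\eta)}{\sigma(t)}\,e^{\eta\zeta(t)}
\]
is a holomorphic function on $\C\times E^*$. Up to normalization it is Hermite's solution of the Lam\'e equation. Its zeros are simple and form the curve $\{t=\eta\}$.

Set $\tau=6/25$ and define a weight on $\C\times E^*$ by
\begin{equation}\label{eq: phi}
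\phi(\eta,t):=25\pi|\eta|^2+2\re\big(\eta(\zeta(t)-\pi\bar t)\big)-\log\vartheta(t)+\tau\log\vartheta(2t).
\end{equation}
Since $1-4\tau=1/25$, locally we have
\begin{equation}\label{eq: phi_psh}
\phi=\pi|5\eta-t/5|^2+\text{a pluriharmonic function}.
\end{equation}
In particular $\phi$ is psh. Substituting the definitions, we find
\begin{equation}\label{eq: G_norm}
|G|^2e^{-\phi}=\vartheta(t-\eta)\,\vartheta(2t)^{-\tau}e^{-24\pi|\eta|^2},
\qquad\text{so}\qquad\int_{\C\times E^*}|G|^2e^{-\phi}d\lambda<\infty .
\end{equation}

Thus $G$ has finite norm, and it vanishes only to first order at $(t_0,t_0)$, where $t_0:=1/4$. The next lemma says that every other holomorphic function of bounded norm almost vanishes there. We put
\[
D_\ep:=\{(\eta,t)\ :\ |\eta|<1,\ d(t)>\ep\}.
\]

\begin{lem}\label{lem: rigid}
For $0<\ep<1/100$ and $f\in\mathcal O(D_\ep)$ we have
\[
|f(t_0,t_0)|^2\leq C\ep^{2\tau}\int_{D_\ep}|f|^2e^{-\phi}d\lambda .
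\]
\end{lem}

\begin{proof}
Fix $\eta$ with $|\eta-t_0|<1/8$, so that $d(\eta)>1/8$. The form $(f/G)\,dt$ is meromorphic on $\{d>\ep\}\subset E$. Its only possible pole is at $t=\eta$, with residue $f(\eta,\eta)/\partial_tG(\eta,\eta)$. By the residue theorem,
\[
|f(\eta,\eta)|\leq C\int_{\{d=r\}}|f/G|\,|dt|,\qquad\ep<r<2\ep .
\]
We average over $r$ and use the Cauchy--Schwarz inequality. The set $\{\ep<d<2\ep\}$ has area $C\ep^2$, and on it $|G|^2e^{-\phi}\geq c\ep^{-2\tau}$ by \eqref{eq: G_norm}. Therefore
\[
|f(\eta,\eta)|^2\leq C\int_{\{\ep<d<2\ep\}}|f/G|^2d\lambda(t)\leq C\ep^{2\tau}\int_{\{d>\ep\}}|f|^2e^{-\phi}d\lambda(t).
\]
Now integrate in $\eta$ and use the subharmonicity of $|f(\eta,\eta)|^2$.
\end{proof}

\subsection{Realizing the model in $\C^2$.}

Let $\delta>0$ be small, with $1/\delta\in\mathbb N$. No constant below depends on $\delta$. On $\C^2$ we define
\[
q=z^3-\delta^4z,\qquad Q=w^2-q,\qquad F=\big(\delta^{-4}Q,\ \delta^4,\ z^2\big),\qquad T=\{4|F|^2<|q|\}.
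\]
We have $|F|\geq\delta^4$, $2|Q|\leq|F|^2$ and $|q'|\leq4|F|$. In particular $|w|^2\leq|F|^2+|q|$, and hence on $B_3$
\begin{equation}\label{eq: dF}
|DF|\leq C\delta^{-4}\big(|F|+|q|^{1/2}\big),\qquad|D^2F|\leq C\delta^{-4}.
\end{equation}
On $T$ we have $|Q|\leq|q|/8$ and $4|z|^4<|z|^3+\delta^4|z|$. This gives $|z|<1/3$ and $|w|^2<1/20$, so $T\subset B_{1/2}$. It also shows that on $T$ there is a unique holomorphic function $Y$ with
\[
Y^2=q,\qquad\re(w/Y)>0 .
\]
Since $|Y|\geq\delta^4$ and $|DY|=|q'|/(2|Y|)\leq1$, the first estimate of \eqref{eq: dF} implies
\begin{equation}\label{eq: dFY}
|D(F/Y)|\leq C\delta^{-4}\quad\text{on }T .
\end{equation}

Suitable constant multiples $x,y$ of $\wp,\wp'$ identify $E^*$ with the curve $\{y^2=x^3-x,\ y\neq0\}$, and $x'$ is a constant multiple of $y$. We can therefore introduce holomorphic coordinates $(\eta,t)\in\C\times E^*$ on $T$ by
\begin{equation}\label{eq: coord}
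z=\delta^2x(t),\qquad Y=\delta^3y(t),\qquad w=Y+\delta^5\eta .
\end{equation}
They satisfy
\begin{equation}\label{eq: jac}
dz=c_0\,\delta^{-1}Y\,dt,\qquad dz\wedge dw=c_0\,\delta^4Y\,dt\wedge d\eta
\end{equation}
with a constant $c_0\neq0$, and
\begin{equation}\label{eq: ratio}
\frac{|F|^2}{|q|}=\delta^2|\eta|^2\,\frac{|w+Y|^2}{|Y|^2}+\delta^2\,\frac{1+|x|^4}{|y|^2},
\qquad\text{where}\quad\frac{1+|x|^4}{|y|^2}\asymp\frac1{d(t)^2}.
\end{equation}

We draw two conclusions from \eqref{eq: ratio}. First, $|\eta|\leq1/\delta$ and $d(t)\geq c\delta$ on $T$, because $|w+Y|\geq|Y|$. By \eqref{eq: phi} there is an integer $N_0$ such that
\[
|\phi|\leq N:=N_0\delta^{-2}\quad\text{on }T .
\]
Second, let $C_1$ be a large constant and $(\eta,t)\in D:=D_{C_1\delta}$. Define $z,Y,w$ by \eqref{eq: coord}. Then $|Y|>\delta^4>|w-Y|$, so that $\re(w/Y)>0$ and $|w+Y|\leq3|Y|$. By \eqref{eq: ratio} we get $|F|^2\leq e^{-7}|q|$. So we may regard $D$ as a subset of $\{|F|^2\leq e^{-7}|q|\}\subset T$.

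We now glue two psh functions,
\[
U:=\log|q|-5+\phi/N\quad\text{on }T,\qquad V:=\log|F|^2\quad\text{on }\C^2 .
\]
Let $\Max(a,b)=\frac12(a+b+m(a-b))$ be a regularized maximum, where $m$ is smooth and convex on $\R$ and $m(a)=|a|$ for $|a|\geq1$. Put $\Phi=\Max(U,V)$ on $T$, and $\Phi=V$ outside $T$.

\begin{prop}\label{prop: weight}
The function $\Phi$ is smooth and psh on $\C^2$, and has the following properties.
\begin{enumerate}[(i)]
\item $\Phi\geq U$ on $T$, with equality on $D$. At the points of $T$ where $|F|^2\geq e^{-3}|q|$ we have $\Phi\geq U+1$.
\item On $B_3$ we have $|\Phi|\leq C\log(1/\delta)$, $|D\Phi|\leq C\delta^{-4}$ and $|D^2\Phi|\leq C\delta^{-8}$.
\end{enumerate}
\end{prop}

\begin{proof}
On $T$ we have $\log|q|-6\leq U\leq\log|q|-4$. Hence $\Phi=V\geq U+1$ where $|F|^2\geq e^{-3}|q|$, and $\Phi=U$ where $|F|^2\leq e^{-7}|q|$. The first of these regions contains the part of $T$ near $\partial T$. So $\Phi$ is smooth and psh, and (i) holds. The bound on $|\Phi|$ is clear.

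The first two derivatives of $\Max$ are bounded. It therefore suffices to prove the derivative bounds in (ii) for $V$ on $\{|F|^2\geq e^{-7}|q|\}$, and for $U$ on $\{|F|^2\leq e^{-3}|q|\}$. For $V$ they follow from \eqref{eq: dF} and $|F|\geq\delta^4$.

Consider a point where $|F|^2\leq e^{-3}|q|$. As $|F/Y|=1/2$ on $\partial T$, the estimate \eqref{eq: dFY} shows that the ball of radius $c\delta^4$ around this point lies in $T$. On $T$ we have $|D\log|q||\leq C\delta^{-4}$, and $|Dt|\leq C\delta^{-3}$ by \eqref{eq: jac}. So on this ball $\log|q|$ has bounded oscillation, and $t$ has a uniformly bounded lift to $\C$. By \eqref{eq: phi_psh},
\[
U=|g|^2+U_0,\qquad g=(\pi/N)^{1/2}(5\eta-t/5),
\]
where $g$ is holomorphic with $|g|\leq C$, and $U_0$ is pluriharmonic with oscillation at most $C$. The Cauchy estimates give the required bounds at the center of the ball.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}.}

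Fix disjoint balls $B(p_j,3r_j)\Subset B$ converging to a point, with $1/r_j\in\mathbb N$. For $\delta_j$ to be chosen, let $\Phi_j$ and $N_j$ be as above and set
\[
v_j:=\delta_j^8\big(\Phi_j(z,w)+5+|z'|^2\big),\qquad k_j:=N_0\,\delta_j^{-10}r_j^{-2}.
\]
Then $k_jr_j^2\delta_j^8=N_j$. Since $2\tau/10=6/125>1/21$, we can take $\delta_j$ so small that
\begin{equation}\label{eq: choice}
\delta_j^{-2\tau}\geq j\,k_j^{1/21}.
\end{equation}
By Proposition \ref{prop: weight}(ii) we have $\|v_j\|_{C^1}\leq C\delta_j^4$ and $\|v_j\|_{C^2}\leq C$. After decreasing the $\delta_j$ we may apply Lemma \ref{lem: insert}, and we let $\varphi$ be the resulting potential.

From now on $j$ is large and is dropped from the notation. No constant depends on $j$. We work on $T\times\{|z'|<1/2\}\subset B_1$, with the frame of \eqref{eq: frame}. There we represent a section $s$ of $L^k$ by the function $f(\eta,t,z')$ defined by
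\[
\wt s=\kappa\,Y^{N-1}f,\qquad\kappa^2:=N^{n-2}r^{-2n}\delta^{-8}.
\]
Since $e^{-N(U+5)}=|Y|^{-2N}e^{-\phi}$, formulas \eqref{eq: frame} and \eqref{eq: jac} give
\begin{equation}\label{eq: pointwise}
|s|^2=\kappa^2|Y|^{-2}|f|^2e^{-\phi-N(\Phi-U)-N|z'|^2},
\end{equation}
\begin{equation}\label{eq: measure}
|s|^2\omega^n\asymp|f|^2e^{-\phi-N(\Phi-U)}\,N^{n-2}e^{-N|z'|^2}d\lambda(\eta,t,z').
\end{equation}
Suppose that $s$ is holomorphic on $D\times\{|z'|<1/4\}$. As $\Phi=U$ on $D$, the mean value inequality on $\{|z'|<N^{-1/2}\}$ yields
\begin{equation}\label{eq: restrict}
\int_D|f(\eta,t,0)|^2e^{-\phi}d\lambda\leq C\|s\|^2 .
\end{equation}

Consider the disk $\{t=t_0,\ z'=0,\ |\eta-t_0|<1/8\}$. It is parallel to the $w$-axis, and $Y$ is constant on it. By \eqref{eq: pointwise}, on this disk $\rho_k$ is a constant multiple of $e^{-\phi(\eta,t_0)}S(\eta)$, where
\[
S(\eta):=\sup\{|f(\eta,t_0,0)|^2\ :\ s\in H^0(X,L^k),\ \|s\|\leq1\}.
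\]
Lemma \ref{lem: rigid} and \eqref{eq: restrict} show that
\begin{equation}\label{eq: center}
S(t_0)\leq C\delta^{2\tau}.
\end{equation}

To bound $S$ from below we globalize $G$. Let $\chi=\chi_1(|F/Y|^2)\chi_2(z')$. Here $\chi_1$ is a fixed cutoff equal to $1$ on $[0,e^{-3}]$ and to $0$ on $[1/5,\infty)$, and $\chi_2$ is a fixed cutoff supported in $\{|z'|<1/2\}$ and equal to $1$ on $\{|z'|\leq1/4\}$. Let $s_0$ be the smooth section represented by $\chi G$, extended by zero. By \eqref{eq: G_norm} and \eqref{eq: measure} we have $\|s_0\|\leq C$.

On the support of $d\chi$, either $\Phi-U\geq1$ or $|z'|\geq1/4$. Moreover $|d\chi|_\omega^2\leq Cr^{-2}\delta^{-8}\leq Ck$ by \eqref{eq: dFY}, and $k\leq\delta^{-11}$ by \eqref{eq: choice}. Recalling that $N=N_0\delta^{-2}$, we obtain
\[
\|\bar\partial s_0\|^2\leq Cke^{-N/32}\leq Ce^{-N/64}.
\]
Lemma \ref{lem: Horm}(i) provides $s\in H^0(X,L^k)$ with $\|s-s_0\|\leq Ce^{-cN}$, and in particular $\|s\|\leq C$. We apply \eqref{eq: restrict} to $s-s_0$, and then the mean value inequality. The function $f$ representing $s$ then satisfies $|f(\eta,t_0,0)-G(\eta,t_0)|\leq Ce^{-cN}$ for $|\eta-t_0|<1/8$. Since $|G(\eta,t_0)|\geq c|\eta-t_0|$ there, we conclude that
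\begin{equation}\label{eq: circle}
S(\eta)\geq c|\eta-t_0|^2\qquad\text{for }\ \delta^\tau\leq|\eta-t_0|<1/8 .
\end{equation}

The function $\phi(\cdot,t_0)$ is bounded on the disk. By \eqref{eq: center} and \eqref{eq: circle}, there is a constant $C_2$ such that $\log\rho_k$ exceeds its value at $\eta=t_0$ by at least $1$ on the whole circle $|\eta-t_0|=C_2\delta^\tau$. In the coordinates of $B$ this circle has radius
\[
\ell=C_2\,r\delta^{5+\tau}=C_2N_0^{1/2}\,\delta^\tau k^{-1/2}.
\]
Thus $\ell^{-2}\geq c\,j\,k^{22/21}$ by \eqref{eq: choice}, and Lemma \ref{lem: detect} gives
\[
\sup_X\tr_\omega\omega_{P^k_\varphi}\geq c\,j\,k^{1/21},\qquad
\|P^k_\varphi-\varphi\|_{C^{1,10/11}}\geq\frac ck\big(j\,k^{22/21}\big)^{21/22}=c\,j^{21/22}.
\]
As $\varphi\in C^{1,1}(X)$, this proves the theorem. \qed

\begin{rem}{\rm
A negative power of $a$ is unavoidable on the right-hand side of \eqref{eq: BD}. Indeed, let $a=C/k_j$ and $\varphi_a=(1-a)\varphi$, so that $\omega_{\varphi_a}\geq a\omega$. At level $k_j$ the norms defined by $\varphi_a$ and $\varphi$ are uniformly equivalent, hence $P^{k_j}_{\varphi_a}=P^{k_j}_\varphi+O(1/k_j)$. After enlarging $C_2$, the same argument shows that $\sup_X\tr_\omega\omega_{P^{k_j}_{\varphi_a}}\geq a^{-1/21}$ for large $j$.}
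\end{rem}

\section{Smooth semipositive potentials}

\subsection{The model on a long annulus.}

In this section $(\eta,\zeta)$ are coordinates on $\C\times\C^*$, and $\zeta=e^{t+i\theta}$. For $b,M>0$ let $\mathcal A$ be the space of holomorphic functions on $\{|t|<M\}$ that are square integrable with respect to
\[
d\mu=e^{\,t-2(\re\eta-bt)^2}d\lambda(\eta)\,dt\,d\theta .
\]
Let $\mathcal K(\eta)$ be the supremum of $|f(\eta,1)|^2$ over the unit ball of $\mathcal A$.

We expand in Laurent series in $\zeta$ and apply the Paley--Wiener theorem in $\eta$, as is usual for tube domains. This identifies the elements of $\mathcal A$ with the sums
\begin{equation}\label{eq: PW}
f=\sum_{l\in\mathbb Z}\zeta^l\int_\R c_l(\xi)e^{\xi\eta}d\xi,\qquad
\|f\|^2_{\mathcal A}=c\sum_{l\in\mathbb Z}\int_\R|c_l(\xi)|^2e^{\xi^2/2}\,\frac{\sinh(2M\theta_l)}{\theta_l}\,d\xi<\infty,
\end{equation}
where $\theta_l=l+\frac12+b\xi$ and $c$ is an absolute constant. The weight in \eqref{eq: PW} comes from
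\[
\int_\R e^{2\xi x-2(x-bt)^2}dx=\sqrt{\pi/2}\;e^{2b\xi t+\xi^2/2}.
\]
By a \emph{test function} we mean a finite sum \eqref{eq: PW} with $c_l\in C_c^\infty(\R)$. Test functions are dense in $\mathcal A$. They are holomorphic on $\C\times\C^*$, and square integrable with respect to $\mu$ on $\{|t|<M+1\}$.

\begin{lem}\label{lem: annulus}
For every $b>0$ there is $M>0$ such that $\mathcal K(\eta)\geq\frac13\,e^{|\re\eta|/(2b)}\,\mathcal K(0)$ for all $\eta\in\C$.
\end{lem}

\begin{proof}
By \eqref{eq: PW} we have $\mathcal K(\eta)=\int_\R e^{2\xi\re\eta}d\nu(\xi)$ with the even measure
\[
d\nu=c^{-1}e^{-\xi^2/2}\sum_{l\in\mathbb Z}\frac{\theta_l}{\sinh(2M\theta_l)}\,d\xi .
\]
Fix $b$ and let $M\to\infty$. On $\{|\xi|\leq1/(4b)\}$ we have $|\theta_l|\geq1/4$ for all $l$, so this interval has measure $O(e^{-M/2})$. On the other hand, the set $\{|\theta_0|\leq1/M\}$ has measure at least $c(b)M^{-2}$. Hence for large $M$ each of the half-lines $\{\pm\xi>1/(4b)\}$ carries at least a third of the total mass $\mathcal K(0)$.
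\end{proof}

\subsection{Proof of Theorem \ref{thm: smooth}.}

Let $M_j$ be given by Lemma \ref{lem: annulus} for $b=1/j$, and let $\mathcal A_j,\mu_j,\mathcal K_j$ be the corresponding objects. Place intervals $I_j=[t_j-M_j,t_j+M_j]$ in $(-\infty,-3]$, going from right to left, with gaps of length $5$.

Let $\psi$ be a smooth convex function on $\R$ with $\psi(-\infty)=0$, such that $\psi'=1/a_j$ on $I_j$ for some $a_j\in\mathbb N$, and $\psi''>0$ outside $\bigcup I_j$. We may take $\psi''$ on the gap between $I_{j+1}$ and $I_j$ to be $1/a_j-1/a_{j+1}$ times a bump function of integral one. If $a_j\to\infty$ fast enough, then $\psi(\log|z|)$ is smooth on $\C$.

Choose $\beta_j\in C_c^\infty(\R)$ with $\beta_j(t)=(t-t_j)/j$ for $|t-t_j|\leq M_j+1$, and $\beta_j(t)=0$ for $|t-t_j|\geq M_j+2$. Let $m_j$ be an odd multiple of $a_j$, so large that
\begin{equation}\label{eq: mj}
16\,m_j^{-1/2}|\beta_j''|\leq\psi'',\qquad m_j^{-1/2}\|\beta_j(\log|z|)\|_{C^j(\C)}\leq2^{-j}.
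\end{equation}
This is possible because $\psi''>0$ on the support of $\beta_j''$. We will enlarge $m_j$ once more below. Put $\beta=\sum_jm_j^{-1/2}\beta_j$ and
\[
u:=2\big(\re w-\beta(\log|z|)\big)^2+\psi(\log|z|)+|z'|^2 .
\]
By \eqref{eq: mj}, $u$ is smooth and $\|u\|_{C^1(B_3)}$ is bounded independently of the $m_j$. It is psh on $B_3$: there $|\re w-\beta|\leq4$, so that for $z\neq0$
\[
\ddb u\geq\big(\psi''-16|\beta''|\big)\,i\partial\log|z|\wedge\bar\partial\log|z|\geq0 .
\]
We apply Lemma \ref{lem: insert} to a single ball $B(p,3r)$ and to $v=u/(m_0r^2)$, where $m_0$ is a fixed large integer. This gives $\varphi\in C^\infty(X)$ with $\omega_\varphi\geq0$. At level $k=m_0m_j$, the weight in \eqref{eq: frame} is $m_ju$.

Fix $j$ and write $m=m_j$. We work on
\[
\mathcal R:=\big\{\,|\log|z|-t_j|<M_j+1,\ |w|<1/2,\ |z'|<1/2\,\big\}\subset B_1,
\]
with the coordinates $\eta=m^{1/2}w$ and $\zeta=e^{-t_j}z$. Let $\wt\psi\geq0$ be the difference between $\psi$ and its tangent line along $I_j$. It vanishes exactly on $I_j$. Since $m/a_j$ is odd, we can represent a section of $L^k$ by the function $f(\eta,\zeta,z')$ with $\wt s=\kappa z^{(m/a_j-1)/2}f$. For a suitable constant $\kappa$,
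\begin{equation}\label{eq: measure2}
|s|^2\omega^n\asymp|f|^2e^{-m\wt\psi}\,d\mu_j\cdot m^{n-2}e^{-m|z'|^2}d\lambda(z'),
\end{equation}
with implied constants independent of $j$ and $m$. On the line $\{\zeta=1,\ z'=0\}$, the density $\rho_k$ is a constant multiple of $e^{-2(\re\eta)^2}S(\eta)$, where
\[
S(\eta):=\sup\{|f(\eta,1,0)|^2\ :\ s\in H^0(X,L^k),\ \|s\|\leq1\}.
\]
We claim that if $m$ is large enough, then
\begin{equation}\label{eq: claim}
S(0)\leq C\mathcal K_j(0),\qquad S(\eta)\geq c\,\mathcal K_j(\eta)\ \text{ for }|\eta|=1,
\end{equation}
with $c,C$ independent of $j$. The proof uses only the bound on $\sup|\varphi|$ and the restriction of $u$ to $\mathcal R$. Hence the required size of $m$ does not depend on the $m_i$ with $i\neq j$.

By \eqref{eq: measure2} and the mean value inequality in $z'$, a holomorphic section with $\|s\|\leq1$ satisfies
\[
\int_{\{|\eta|<m^{1/2}/2,\ |t|<M_j\}}|f(\eta,\zeta,0)|^2d\mu_j\leq C .
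\]
As $m\to\infty$ such functions form a normal family, and every limit has norm at most $C$ in $\mathcal A_j$. This proves the first inequality in \eqref{eq: claim}.

For the second, compactness of the circle provides finitely many test functions $g$ of norm one, such that at each point of $\{|\eta|=1\}$ one of them satisfies $|g(\eta,1)|^2>\mathcal K_j(\eta)/2$. Let $\chi\in C_c^\infty(\mathcal R)$ be independent of $m$, with $0\leq\chi\leq1$ and $\chi=1$ near $\{\log|z|\in I_j,\ w=0,\ z'=0\}$. Let $s_0$ be the section represented by $\chi g$. By \eqref{eq: measure2} and dominated convergence,
\[
\limsup_{m\to\infty}\|s_0\|\leq C,\qquad\lim_{m\to\infty}\|\bar\partial s_0\|=0 .
\]
Lemma \ref{lem: Horm}(i) gives holomorphic sections $s$ with $\|s-s_0\|\to0$. The difference $s-s_0$ is holomorphic where $\chi=1$. By the mean value inequality, the functions representing $s$ therefore satisfy $f(\eta,1,0)\to g(\eta,1)$ uniformly on $\{|\eta|=1\}$. This proves \eqref{eq: claim}.

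We now choose every $m_j$ so that \eqref{eq: claim} holds. By Lemma \ref{lem: annulus}, on the circle $\{|\eta|=1\}$ the function $\log\rho_k$ exceeds its value at the center by at least $j|\re\eta|/2-C$. The mean of this quantity is $j/\pi-C$. In the coordinates of $B$ the circle has radius $\ell=rm_0^{1/2}k^{-1/2}$. Lemma \ref{lem: detect} now gives $\sup_X\tr_\omega\omega_{P^k_\varphi}\geq cj$ for $k=m_0m_j$ and all large $j$. \qed

\section{Upper bounds in dimensions one and two}

\subsection{Reduction to a division problem.}

Let $0\leq\omega_\varphi\leq A\omega$. We may assume that $\sup\varphi=0$, and then $|\varphi|\leq C$. In this section constants depend on $X$, $\omega$ and $A$. We use the extremal formula for the Bergman metric \cite[Lemma 2.2]{BD}:
\begin{equation}\label{eq: extremal}
k\,\rho_k(p)\,\omega_{P^k_\varphi}(v,v)=\sup\{|\partial s_p(v)|^2\ :\ s\in H^0(X,L^k),\ s(p)=0,\ \|s\|\leq1\}.
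\end{equation}

Let $s$ be a competitor in \eqref{eq: extremal}. On the coordinate ball $B_2$ centered at $p$ we write
\[
|s|^2=|f|^2e^{-\phi},\qquad f(0)=0,\qquad0\leq\ddb\phi\leq Ck\,\ddb|Z|^2 .
\]
For each $Z_0$ the function $\log|s|^2+Ck|Z-Z_0|^2$ is psh. As in \cite[Theorem 1.2(i)]{BD}, the mean value inequality gives
\begin{equation}\label{eq: submean}
|s|^2(Z_0)\leq Ck^n\int_{B(Z_0,k^{-1/2})}|s|^2d\lambda\leq Ck^n,\qquad Z_0\in B_1 .
\end{equation}
This does not use that $s(p)=0$. Using it, the Schwarz lemma for the psh function $\log|s|^2+Ck|Z|^2$ on the ball of radius $k^{-1/2}$, together with \eqref{eq: submean} outside that ball, yields
\begin{equation}\label{eq: schwarz}
|s|^2\leq Ck^{n+1}|Z|^2\quad\text{on }B_1 .
\end{equation}

Suppose that for every such $s$ we can find $f_j\in\mathcal O(B_1)$ with
\begin{equation}\label{eq: division}
f=\sum_jZ_jf_j,\qquad\sum_j\int_{B_1}|f_j|^2e^{-\phi}d\lambda\leq\Lambda .
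\end{equation}
Then $f_j(0)=\partial_jf(0)$, and Lemma \ref{lem: Horm}(ii) shows that $|\partial_jf(0)|^2e^{-\phi(0)}\leq C\Lambda\rho_k(p)$. By \eqref{eq: extremal} it follows that
\begin{equation}\label{eq: reduction}
\omega_{P^k_\varphi}\leq\frac{C\Lambda}k\,\omega\quad\text{at }p .
\end{equation}

\subsection{Proof of Theorem \ref{thm: pos}.}

If $n=1$ we take $f_1=f/Z$. We use \eqref{eq: schwarz} on $\{|Z|<k^{-1/2}\}$ and $\|s\|\leq1$ on the rest of $B_1$. This gives \eqref{eq: division} with $\Lambda=Ck$, and hence $\omega_{P^k_\varphi}\leq C\omega$.

Let $n=2$. We need the following case of Skoda's theorem \cite[Th\'eor\`eme 1]{Sko}. If $\wt\phi$ is psh on $B_1\subset\C^2$, $\ep>0$, and $f\in\mathcal O(B_1)$ makes the right-hand side below finite, then $f=Z_1f_1+Z_2f_2$ with $f_j\in\mathcal O(B_1)$ and
\begin{equation}\label{eq: Skoda}
\int_{B_1}\frac{|f_1|^2+|f_2|^2}{|Z|^{2+2\ep}}\,e^{-\wt\phi}d\lambda\leq\frac{1+\ep}\ep\int_{B_1}\frac{|f|^2}{|Z|^{4+2\ep}}\,e^{-\wt\phi}d\lambda .
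\end{equation}
With $\wt\phi=\phi$ the right-hand side may be too large, because $s$ may concentrate near $p$. We will raise the weight at the peaks of $|s|^2$ that are close to $p$, and only there.

Consider the open set $\mathcal U=\{Z\in B_1:|s|^2>k^{5/3}\}$. By \eqref{eq: submean}, the integral of $|s|^2$ over a ball of radius $k^{-1/2}$ centered in $\mathcal U$ is at least $ck^{-1/3}$. So there are at most $Ck^{1/3}$ disjoint balls of this kind, and every connected component of $\mathcal U$ has diameter at most $Ck^{1/3}k^{-1/2}=Ck^{-1/6}$.

Let $r=k^{-1/6}$, and let $\mathcal U_0$ be the union of the components of $\mathcal U$ that meet $B_r$. Then $\mathcal U_0\subset B_{Cr}$. Define
\[
\wt\phi:=\begin{cases}\log\big(k^{-5/3}|f|^2\big)&\text{on }\mathcal U_0,\\ \phi&\text{on }B_1\setminus\mathcal U_0 .\end{cases}
\]
The first expression exceeds $\phi$ on $\mathcal U_0$ and equals $\phi$ on $\partial\mathcal U_0\cap B_1$. Hence $\wt\phi$ is psh and $\wt\phi\geq\phi$. By \eqref{eq: submean} we have $e^{\wt\phi-\phi}=k^{-5/3}|s|^2\leq Ck^{1/3}=Cr^{-2}$ on $\mathcal U_0$, and therefore
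\begin{equation}\label{eq: compare}
|Z|^2e^{\wt\phi-\phi}\leq C\quad\text{on }B_1 .
\end{equation}

We take $\ep=1/\log k$ in \eqref{eq: Skoda}. On $B_r$ we have
\[
|f|^2e^{-\wt\phi}=\min\big(|s|^2,k^{5/3}\big)\leq\min\big(Ck^3|Z|^2,k^{5/3}\big)
\]
by \eqref{eq: schwarz}, and outside $B_r$ we have $|f|^2e^{-\wt\phi}\leq|s|^2$. Splitting the integral at $|Z|=k^{-2/3}$ and at $|Z|=r$, we obtain
\[
\int_{B_1}\frac{|f|^2}{|Z|^{4+2\ep}}\,e^{-\wt\phi}d\lambda\leq Ck^{5/3}+Ck^{5/3}\log k+Ck^{2/3}.
\]
Together with \eqref{eq: Skoda} and \eqref{eq: compare}, this gives \eqref{eq: division} with $\Lambda=Ck^{5/3}(\log k)^2$. By \eqref{eq: reduction} we get $\omega_{P^k_\varphi}\leq Ck^{2/3}(\log k)^2\omega$.

It remains to deduce the convergence statements. We have $\rho_k\leq Ck^n$ by \eqref{eq: submean}. The Ohsawa--Takegoshi theorem \cite{OT} gives a section over $B_1$ of pointwise norm $1$ at $p$ and of bounded $L^2$ norm, so $\rho_k\geq c$ by Lemma \ref{lem: Horm}(ii). Thus $g=P^k_\varphi-\varphi$ satisfies $|g|\leq Ck^{-1}\log k$. The interior $C^{1,\alpha}$ estimate for the Laplacian \cite{GT}, applied on balls of small radius $\ell$, gives
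\[
\|g\|_{C^{1,\alpha}}\leq C_\alpha\big(\ell^{-1-\alpha}\|g\|_{L^\infty}+\ell^{1-\alpha}\|\Delta g\|_{L^\infty}\big).
\]
For $n=1$ we take $\ell=k^{-1/2}$, and the right-hand side is $O(k^{(\alpha-1)/2}\log k)$. For $n=2$ we take $\ell=k^{-5/6}$, and it is $O(k^{(5\alpha-1)/6}(\log k)^2)$. \qed

\subsection{Proof of Theorem \ref{thm: local}.}

We take $L$ to be the trivial bundle over $\Omega$, with $h=e^{-|Z|^2}$, $\omega=\ddb|Z|^2$ and $\varphi=u-|Z|^2$. Then $P^k_\varphi-\varphi$ and $u_k-u$ differ by a constant of size $O(1/k)$.

Compactness of $X$ entered the proofs only through Lemma \ref{lem: Horm} and through the uniformity of the coordinate balls. Part (i) of that lemma holds on $\Omega$ by H\"ormander's theorem with the weight $ku+|Z|^2$, since $\Omega$ is bounded. Part (ii) holds uniformly for $p$ in a compact subset of $\Omega$, by \cite[Lemma 2.1]{BD}. In Lemma \ref{lem: insert} we can take $\varphi_0=0$ and work in a small ball inside the given one. The proofs of Theorems \ref{thm: main}, \ref{thm: smooth} and \ref{thm: pos} now give (i), (ii) and (iii), respectively. \qed

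\end{document}
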